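\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\DeclareMathOperator{\supp}{Supp}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Self-dual Bruhat intervals in finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz and Gao determined the permutations $w$ for which the Bruhat interval $[e,w]$ is self-dual, and asked whether self-duality is characterized by pattern avoidance in all finite Weyl groups. We classify the self-dual intervals $[e,w]$ in every finite Coxeter group, and more generally all pairs of lower intervals in such groups that are dual to each other. The classification is in terms of forests of blocks, on which order reversal acts by an explicit operation. We deduce that the question has a negative answer, already in type $D_5$. We also show that a Schubert variety of finite simply-laced type is smooth exactly when the dual of its Bruhat interval is a lower interval in a simply-laced Coxeter group.
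\end{abstract}

\maketitle

\section{Introduction}

The Schubert variety $X_w$ indexed by an element $w$ of a Weyl group is a union of affine cells. Ordering the cells by inclusion of closures gives the lower interval $[e,w]$ in Bruhat order. When $X_w$ is smooth this poset is rank-symmetric, and one may ask, following Stanley \cite{St}, whether it is \emph{self-dual}, that is, isomorphic to its opposite $[e,w]^{\op}$.

Gaetz and Gao settled this for the symmetric group. They call $w$ \emph{polished} if it is a product of elements $w_0(J_i)w_0(J_i\cap J_i')w_0(J_i')$, where the sets $J_i\cup J_i'$ are connected and pairwise disjoint and no $J_i\cap J_i'$ contains an edge of the Coxeter diagram.

\begin{theorem}[Gaetz and Gao \cite{GG}]\label{thm:GG}
For a permutation $w$ the following are equivalent: $[e,w]$ is self-dual; $w$ is polished; $w$ avoids $3412$, $4231$, $34521$, $45321$, $54123$ and $54312$; the graph of covers between ranks $1$ and $2$ of $[e,w]$ is isomorphic to that between coranks $1$ and $2$.
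\end{theorem}

They also proved that polished elements give self-dual intervals in every finite Coxeter group, observed that the converse fails in type $B_2$, and asked whether the pattern criterion extends to all finite Weyl groups \cite[Section 4]{GG}.

Our approach is to compute $[e,w]^{\op}$, which is often a lower interval in a \emph{different} Coxeter group. Call $w\in W$ \emph{tight} if $[e,w]$ contains $W_{\{s,t\}}$ for all simple generators $s,t$. Every element $w$ has a tight model $\bar w$ with the same interval (Lemma~\ref{lem:tight}), so it is enough to study tight elements. In Section~\ref{sec:forests} we define \emph{block forests} $F$, the tight element $w(F)$ that each one determines, and a dual forest $F^\vee$.

\begin{theorem}\label{thm:main}
The following are equivalent for tight elements $w\in W$ and $w'\in W'$ of finite Coxeter groups:
\begin{enumerate}[label=D.\arabic*]
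\item\label{D1} $[e,w']\cong[e,w]^{\op}$;
\item\label{D2} $w=w(F)$ and $w'=w(F')$ for block forests $F,F'$ with $F'$ equivalent to $F^\vee$.
\end{enumerate}
The forest $F$ is determined by $w$. In particular, $[e,w]$ is self-dual if and only if $w=w(F)$ for a block forest $F$ equivalent to $F^\vee$.
\end{theorem}

Outside types $D$ and $E$ the criterion produces a short list. Below, $*$ is the Demazure product and $w_0(23)$ stands for $w_0(\{s_2,s_3\})$. In types $B$ and $H$ the last edge of the diagram carries the label $4$ or $5$.

\begin{theorem}\label{thm:path}
Let $W$ be a finite Coxeter group whose diagram is a path, and let $w\in W$. Then $[e,w]$ is self-dual if and only if each component of $\bar w$ is polished or, up to inversion and diagram isomorphism, is one of the following:
\[
\begin{array}{c|l}
B_3 & s_3s_2s_1w_0(23)\\
F_4 & w_0(123)*w_0(234),\quad w_0(12)*w_0(23)*w_0(34),\quad s_3s_2s_1w_0(23)s_4s_3s_2\\
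H_3 & s_3s_2s_1w_0(23),\quad s_1s_2s_3s_2s_1w_0(23)\\
H_4 & s_1s_2s_3s_4s_3s_2s_1w_0(234),\quad s_2s_1s_2s_3s_4s_3s_2w_0(34).
\end{array}
\]
\end{theorem}

Type $D$ provides the answer to the question of Gaetz and Gao.

\begin{theorem}\label{thm:pattern}
There is an element of $W(D_5)$ whose lower interval is self-dual and which contains a pattern in $W(D_4)$ whose lower interval is not. Hence self-duality of $[e,w]$ in finite Weyl groups is not characterized by pattern avoidance in the sense of Billey and Postnikov \cite{BP}.
\end{theorem}

Finally, smoothness does imply a form of duality once the group is allowed to change.

\begin{theorem}\label{thm:smooth}
Let $W$ be a finite simply-laced Weyl group and $w\in W$. Then $X_w$ is smooth if and only if $[e,w]^{\op}$ is isomorphic to a lower interval in a simply-laced Coxeter group, possibly infinite.
\end{theorem}

\begin{remark}
Block forests are a variant of the labelled staircase diagrams of Richmond and Slofstra \cite{RS2}. The difference is that the Coxeter diagram is assembled from the blocks, so that it can change under duality. Lemmas~\ref{lem:normal} and~\ref{lem:descents} are versions of their results, and for Weyl groups we rely on their structure theorem \cite{RS1}. Our duality map extends the one in \cite{GG}, and Lemma~\ref{lem:rigid} extends the description of the automorphisms of Bruhat order by van den Hombergh \cite{vdH} and Waterhouse \cite{Wa}. Poincar\'e duality gives another symmetry of smooth simply-laced intervals, a canonical bijection between ranks and coranks \cite{GG2}.
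\end{remark}

Section~\ref{sec:background} contains background and the definition of block forests. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, one direction at a time, and then deduces the other three theorems. Section~\ref{sec:infinite} shows that the classification does not extend to infinite groups.

\section{Background and definitions}\label{sec:background}

We follow \cite{BB} for a Coxeter system $(W,S)$ with matrix $(m_{st})$, and identify subsets of $S$ with labelled subdiagrams. Two subsets \emph{commute} if they are disjoint and no edge joins them. We write $w=w^Jw_J={}_Jw\,{}^Jw$ for the parabolic decompositions and $D_L,D_R$ for descent sets. If $W_J$ is finite, $\sigma_J$ is the automorphism of $J$ given by conjugation by $w_0(J)$.

The Demazure product satisfies $[e,x*y]=[e,x][e,y]$. The set $[e,w]\cap W_J$ has a maximum $m(w,J)$, which is the Demazure product of the letters from $J$ in any reduced word for $w$. The \emph{Bruhat graph} has an edge $\{x,xt\}$ for each reflection $t$. The lower neighbors of $x$ are the elements obtained by deleting one letter from a reduced word for $x$, and the covers are the edges whose ends differ in length by one.

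Suppose that $W$ is finite, with root system $\Phi$, simple roots $\alpha_s$ and reflections $r_\gamma$. The inversion set $N(w)=\Phi^+\cap(-w^{-1}\Phi^+)$ contains every root in the cone that it spans. If $V$ is a subspace spanned by roots and $U$ is generated by the reflections in $\Phi\cap V$, then the \emph{pattern} of $w$ in $V$ is the element of $U$ with inversion set $N(w)\cap V$ \cite{BP}.

\begin{prop}\label{prop:facts}
The following hold in finite Coxeter groups.
\begin{enumerate}[label=(\alph*)]
\item \cite[Theorem 1.4]{Dy} Taking patterns identifies the Bruhat graph induced on a coset $wU$, directed by length, with the directed Bruhat graph of $U$.
\item \cite[Proposition 3.3]{Dy} An isomorphism of Bruhat intervals preserves the edges of the Bruhat graph. So does an anti-isomorphism, as one sees by multiplying by $w_0$.
\item \cite[Theorem 3.2]{BCM} Two distinct elements cannot cover the same three elements.
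\end{enumerate}
\end{prop}

\subsection{Billey--Postnikov decompositions}

The decomposition $w=w^Jw_J$ is a \emph{BP decomposition} if $\supp(w^J)\cap J\subseteq D_L(w_J)$, and then $w_J=m(w,J)$. In a Weyl group, $w$ is \emph{rationally smooth} if $[e,w]$ is rank-symmetric, or equivalently if the Bruhat graph on $[e,w]$ is regular \cite{Ca}.

\begin{theorem}[{Richmond and Slofstra \cite[Theorems 3.3, 3.6, 3.8]{RS1}}]\label{thm:RS}
Let $w$ be a rationally smooth element of a finite Weyl group, with $\supp(w)=S$ and $|S|\geq2$. For some $s\in S$, the parabolic decomposition $w=vu$ with respect to $S\setminus\{s\}$ is a BP decomposition, and $u$ is rationally smooth. Put $B=\supp(v)$ and $b=vw_0(B\setminus\{s\})$. Then $b=w_0(B)$, or $|B|=2$, or $b^{\pm1}$ is one of the following:
\begin{enumerate}[label=(\roman*)]
\item $s_1\cdots s_r\,w_0(B\setminus\{s_r\})$, with $B$ of type $B_r$;
\item $b_k=s_k\cdots s_{r-1}s_rs_{r-1}\cdots s_1\,w_0(B\setminus\{s_1\})$, with $B$ of type $B_r$ and $1<k\leq r$;
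\item $s_4s_3s_2s_1\,w_0(B\setminus\{s_1\})$, with $B$ of type $F_4$, numbered from either end.
\end{enumerate}
\end{theorem}

The table in \cite{RS1} lists $v$ rather than $b$. It has exactly one entry for each non-leaf $s$ in types $B_r$ and $F_4$, and these entries are the inverses allowed above. Indeed, $b_{k+1}^{-1}$ is rationally smooth with right descent set $B\setminus\{s_k\}$, and likewise in (iii).

\subsection{Tight elements}

\begin{lemma}\label{lem:tight}
Let $w$ be an element of any Coxeter group $W$. Let $\overline W$ be the Coxeter group on $\supp(w)$ with $\bar m_{st}=\ell(m(w,\{s,t\}))$. Evaluating reduced words in $\overline W$ gives an isomorphism $[e,w]\to[e,\bar w]$, and $\bar w$ is tight.
\end{lemma}

\begin{proof}
Call $J=\{s,t\}$ \emph{lowered} if $\bar m_{st}<m_{st}$. The \emph{$J$-trace} of a word is obtained by keeping its letters from $J$ and merging consecutive repetitions. Call a word \emph{admissible} if, for each lowered $J$, its $J$-trace is a subword of the unique reduced word for $m(w,J)$. For a reduced word for $x$ this says that $m(x,J)\leq m(w,J)$ for all lowered $J$, so we may speak of admissible elements. They form an order ideal containing $w$. No braid move on an admissible word involves a lowered pair, so $\bar x$ is well defined for admissible $x$.

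We claim that an admissible word is reduced in $W$ if and only if it is reduced in $\overline W$. If it is not reduced in $W$, its shortest non-reduced prefix can be shortened by braid moves and a cancellation, all valid in $\overline W$. Conversely, let $xs>x\neq e$ with $xs$ admissible, and induct on length. Choose $t\in D_R(x)$ and put $J=\{s,t\}$. The elements $x^Js$ and $x^Jt$ are strictly below $xs$, so by induction $\overline{x^J}$ has no right descent in $J$. Since $x_Js$ has length at most $\bar m_{st}$, the element $\overline{x^J}\cdot\overline{x_Js}$ has length $\ell(xs)$.

Next suppose that $\bar x=\bar y\neq e$, with $x$ and $y$ admissible. For lowered $J$, the $J$-traces of $x$ and $y$ are reduced words for $m(\bar x,J)$ and subwords of the word for $m(w,J)$, so they coincide. Take $t\in D_R(y)$. For each lowered $J$ containing $t$ this common trace ends in $t$, so a reduced word for $x$ followed by $t$ is admissible. It is not reduced in $\overline W$, so $t\in D_R(x)$. By induction $xt=yt$, and thus $x=y$.

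The subword property now gives the isomorphism, and $\bar w$ is tight by the choice of $\bar m_{st}$.
\end{proof}

If $W$ is finite then so is $\overline W$. A tight element is a commuting product of its \emph{components}, which are tight elements on the components of the diagram, and its interval is the product of theirs. An isomorphism between the intervals of two tight elements restricts on atoms to an isomorphism of diagrams, because the elements whose atoms lie in $\{s,t\}$ form $W_{\{s,t\}}$.

\subsection{Block forests}\label{sec:forests}

\begin{defin}
A \emph{block} is a connected Coxeter diagram $B$ together with an element $b\in W_B$ such that $b$ or $b^{-1}$ has one of the following forms. In (Z) and (Y), $B$ is a path $s_1,\dots,s_n$ and $J=B\setminus\{s_1\}$.
\begin{itemize}
\item[(F)] $w_0(B)$, where $W_B$ is finite.
\item[(Z)] $s_n\cdots s_2s_1\,w_0(J)$, where $m_{s_1s_2}=3$ and $W_J$ is finite but not of type $A$.
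\item[(Y)] $s_1\cdots s_{n-1}s_ns_{n-1}\cdots s_1\,w_0(J)$, where $B$ has type $H_3$ or $H_4$ and $m_{s_{n-1}s_n}=5$.
\end{itemize}
\end{defin}

Each block has a \emph{dual block} $(B^\vee,b^\vee)$. Blocks of the forms (F) and (Y) are their own duals. For (Z), let $B^\vee$ be the path $s_1',\dots,s_n'$, where $s_i'=s_{n+2-i}$ for $i\geq2$ and $s_1'$ is a new vertex with $m_{s_1's_2'}=3$, and put $b^\vee=s_n'\cdots s_1'w_0(J)$. Thus the extra vertex moves to the other end of $J$.

We also fix diagram isomorphisms $\lambda\colon D_L(b)\to D_L(b^\vee)$ and $\rho\colon D_R(b)\to D_R(b^\vee)$ as follows. For (Z), the index $k$ is the one with $m_{s_ks_{k+1}}>3$. The descent sets are verified in Lemma~\ref{lem:block}.
\[
\begin{array}{c|cc|cc}
 & D_L(b)&\lambda&D_R(b)&\rho\\ \hline
\text{(F)}&B&\mathrm{id}&B&\sigma_B\\
\text{(Z)}&B\setminus\{s_k\}&s_i\mapsto s'_{n+1-i}&J&\sigma_J\\
\text{(Y)}&B\setminus\{s_n\}&\mathrm{id}&J&\sigma_J
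\end{array}
\]
For the inverse of an element (Z) or (Y), invert the dual and exchange the roles of $\lambda$ and $\rho$.

\begin{defin}
A \emph{block forest} $F$ is a finite directed forest with a block $(B_C,b_C)$ at each node $C$, and a nonempty connected diagram $K_a$, the \emph{separator}, on each arc $a\colon C\to C'$. The separator is identified with a proper subdiagram of $B_C$ contained in $D_R(b_C)$, and with a proper subdiagram of $B_{C'}$ contained in $D_L(b_{C'})$. At each node, the outgoing separators must commute pairwise, and so must the incoming ones.

Gluing the $B_C$ along the separators gives an acyclic Coxeter diagram $S$, in which vertices that share no block commute. List the nodes as $C_1,\dots,C_p$ so that all arcs point forward, and put
\[
w(F)=b_{C_1}*\cdots*b_{C_p}\in W_S.
\]
The \emph{dual} $F^\vee$ has the same nodes and arcs and the dual blocks. Along $a\colon C\to C'$ it glues
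\[
\rho(\sigma_{K_a}(t))\in B_C^\vee\quad\text{to}\quad\lambda(t)\in B_{C'}^\vee\qquad(t\in K_a).
\]
To \emph{reverse} a component of $F$ is to reverse its arcs and invert its blocks, which inverts its element. Two block forests are \emph{equivalent} if they become isomorphic, with all their data, after some components are reversed.
\end{defin}

\begin{ex}\label{ex:34521}
The permutation $34521=w_0(12)*w_0(23)*w_0(34)$ comes from the tree $\{s_1,s_2\}\to\{s_2,s_3\}\to\{s_3,s_4\}$. In the dual, the outgoing separator of the middle block moves from $s_3$ to $s_2$, so all three blocks share a vertex. The dual diagram is $D_4$, and with $s_2$ as its central vertex the dual element is $s_2s_4s_2s_3s_2s_1s_2$. Theorem~\ref{thm:main} says that these two elements have dual intervals. Neither interval is self-dual, but their product, which occurs in $D_8$, is.
\end{ex}

We record three elementary properties of $w=w(F)$.

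\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} \emph{If $s,t\in S$ are equal or adjacent, the nodes containing $s$ or $t$ form a directed path.} Indeed, they form a subtree, and each of its arcs has $s$ or $t$ in its separator. Two such arcs cannot both enter, or both leave, a node. It follows that incomparable blocks commute, so $w(F)$ does not depend on the listing.
\item\label{P2} \emph{If $t_0,\dots,t_j$ is a path in a block $B$, then $t_0\cdots t_j\leq b$.} This is clear from the three forms. It follows that $\supp(b^O)=B$ for every $O\subsetneq B$, since a path ending outside $O$ gives an element of $W^O$.
\item\label{P3} \emph{The element $w$ is tight, and for each path $r,t,s$ in $S$ it lies above $w_0(\{r,t\})*w_0(\{t,s\})$ or above the inverse of this element.} If the two edges share a block, this follows from $s_2s_1w_0(J)\leq b$ in the forms (Z) and (Y). Otherwise it follows from the tightness of the two blocks.
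\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof of direction (\ref{D2})$\Rightarrow$(\ref{D1})}

In this subsection the groups may be infinite.

\begin{lemma}\label{lem:block}
For each block there is an anti-isomorphism $\phi\colon[e,b]\to[e,b^\vee]$ that is an isomorphism of undirected Bruhat graphs and satisfies $\phi(sx)=\lambda(s)\phi(x)$ for $s\in D_L(b)$ and $\phi(xs)=\phi(x)\rho(s)$ for $s\in D_R(b)$.
\end{lemma}

\begin{proof}
For (F) take $\phi(x)=xw_0(B)$. For (Z) and (Y) write $b=vw_0(J)$ and $N=\ell(v)$, and let $v_i$ be the suffix of length $i$ of the defining word for $v$. This word admits no braid or commutation move, so $v_i\in W^J$. For each $s_a$ in the set listed as $D_L(b)$, the braid relations give
\begin{equation}\label{eq:left}
s_av_i=v_is_a\quad(i\leq a-2),\qquad s_av_{a-1}=v_a,\qquad s_av_i=v_is_{a+1}\quad(i>a).
\end{equation}
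In case (Y) we take $i\leq n-1$ here, and the same relations hold with each $v_i$ replaced by $v_{\bar\imath}$, where $\bar\imath=N-i$. These relations show that each such $s_a$ is a left descent of $b$. Since $b$ is not a longest element, the descent sets are as listed.

Deleting the letters of $v_j$ one at a time produces one element $v_ic_{ij}\in v_iW_J$ for each $i<j$. In case (Z) we have $c_{ij}=s_j\cdots s_{i+2}$. In case (Y), for $0\leq i<j\leq n-1$, the relations \eqref{eq:left} give
\begin{align*}
c_{ij}&=s_j\cdots s_{i+2}, & c_{i\bar\jmath}&=s_{j+1}\cdots s_n\cdots s_{i+2},\\
c_{\bar\jmath\bar\imath}&=s_{i+2}\cdots s_j, & c_{j\bar\imath}&=s_{i+2}\cdots s_n\cdots s_{j+1},
\end{align*}
and $c_{i\bar\imath}=e$ for all $i\le n-1$. So $[e,b]=\{v_iy:0\leq i\leq N,\ y\in W_J\}$. Its edges are the pairs $\{v_iy,v_iyt\}$, for reflections $t\in W_J$, and the pairs $\{v_jy,v_ic_{ij}y\}$.

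Using primes for $b^\vee$, in both cases we have $c'_{N-j,N-i}=c_{ij}^{-1}$ for all $i<j$. Therefore
\[
\phi(v_iy)=v'_{N-i}\,y\,w_0(J)
\]
is a graph isomorphism. It complements lengths, so it is an anti-isomorphism. Equivariance on the right is clear, and on the left it follows from \eqref{eq:left}. For the inverse blocks use $x\mapsto\phi(x^{-1})^{-1}$.
\end{proof}

Fix a block forest $F$ and a listing of its nodes. Let $O_C\subsetneq B_C$ be the union of the outgoing separators at $C$. The group $H=\prod_aW_{K_a}$ acts on $P=\prod_C[e,b_C]$: for $a\colon C\to C'$, an element $h\in W_{K_a}$ replaces $(x_C,x_{C'})$ by $(x_Ch^{-1},hx_{C'})$. Call a tuple \emph{normal} if $x_C\in W^{O_C}$ for all $C$.

\begin{lemma}\label{lem:normal}
Multiplication is a surjection $P\to[e,w(F)]$ whose fibers are the $H$-orbits. Each fiber contains exactly one normal tuple, and the product of a normal tuple is length-additive.
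\end{lemma}

\begin{proof}
Surjectivity is a property of the Demazure product. By \ref{P1}, $K_a$ commutes with every block listed strictly between the ends of $a$, so multiplication is $H$-invariant. Adjusting the coordinates in order shows that each orbit contains a normal tuple.

Let $J_i=\bigcup_{j>i}B_{C_j}$. By \ref{P1} we have $B_{C_i}\cap J_i=O_{C_i}$. So for a normal tuple, $x_{C_i}\cdot(x_{C_{i+1}}\cdots x_{C_p})$ is the parabolic decomposition with respect to $J_i$. Hence the product is length-additive and determines the tuple.
\end{proof}

\begin{prop}\label{prop:dual}
For every block forest $F$ we have $[e,w(F)]^{\op}\cong[e,w(F^\vee)]$.
\end{prop}

\begin{proof}
Let $\phi_C$ be given by Lemma~\ref{lem:block}, and define a bijection $\Theta\colon P\to P^\vee$ by
\[
\Theta(x)_C=\phi_C(x_C)\,w_0(\rho(O_C)).
\]
Acting on $x$ by $h\in W_{K_a}$ multiplies $\Theta(x)_C$ on the right by $\rho(\sigma_{K_a}(h))^{-1}$ and $\Theta(x)_{C'}$ on the left by $\lambda(h)$. This is exactly the action for $F^\vee$. So $\Theta$ descends to a bijection $[e,w(F)]\to[e,w(F^\vee)]$.

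If $x$ is normal, then every element of $\rho(O_C)$ is a right descent of $\phi_C(x_C)$. Thus $\Theta(x)$ is normal, and $\ell(\Theta(x)_C)=\ell(b_C^{O_C})-\ell(x_C)$. Hence our bijection complements lengths.

Finally, $z$ covers $z'$ if and only if $\ell(z)=\ell(z')+1$ and the two elements have preimages in $P$ that differ in a single coordinate, by a reflection. For the forward implication, delete a letter from the normal tuple of $z$; the converse is immediate. This relation between tuples is preserved by $\Theta$ and its inverse, so the bijection reverses covers.
\end{proof}

Equivalent forests have isomorphic intervals, so (\ref{D2}) implies (\ref{D1}).

\subsection{Recovering the forest from the interval}

\begin{lemma}\label{lem:unique}
A block forest $F$ is determined by the diagram $S$ and the element $w=w(F)$.
\end{lemma}

\begin{proof}
Call a connected set $X\subseteq S$ \emph{solid} if $t_0\cdots t_j\leq w$ for every path $t_0,\dots,t_j$ in $X$. Blocks are solid by \ref{P2}, and no block contains another.

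Suppose that a connected set $X$ lies in no block. Then for some arc $a$, it contains vertices outside $K_a$ on both sides of $a$. So it contains a path $q,k_1,\dots,k_j,q'$ with $j\geq1$ and all $k_i\in K_a$, where $q\notin K_a$ is on the head side and $q'\notin K_a$ is on the tail side. By \ref{P1}, every block containing $q'$ precedes every block containing $q$. Hence $qk_1\cdots k_jq'\not\leq w$. Thus the sets $B_C$ are the maximal solid sets.

We have $b_C=m(w,B_C)$, since earlier blocks meet $B_C$ inside $D_L(b_C)$ and later blocks meet it inside $D_R(b_C)$.

If $B_C$ meets $B_{C'}$, then $C$ and $C'$ are joined by a directed path, say from $C$ to $C'$. Every path from $B_C\setminus B_{C'}$ to $B_{C'}\setminus B_C$ gives an element below $b_C*b_{C'}\leq w$. As $B_C\cup B_{C'}$ is not solid, some path in the opposite direction does not. So $w$ determines the relative order of intersecting blocks. The arcs are the covers of the partial order that this generates, and the separators are the corresponding intersections.
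\end{proof}

From now on $W$ and $W'$ are finite. For $\gamma\in N(w)$, call $\gamma$ a \emph{coatom root} if $w$ covers $wr_\gamma$. We use the following standard criterion:
\begin{equation}\label{eq:coatom}
\text{$\gamma$ is a coatom root}\iff\text{$\gamma$ is not a positive combination of two other roots in $N(w)$.}
\end{equation}
Indeed, if deleting the letter of $\gamma$ leaves a non-reduced word, then two other inversions satisfy $\gamma_1=-r_\gamma\gamma_2$, and $\gamma_1+\gamma_2$ is a positive multiple of $\gamma$. The converse reduces to rank two by Proposition~\ref{prop:facts}(a). In particular the coatom roots generate the cone of $N(w)$, so there are at least $|\supp(w)|$ of them.

\begin{lemma}\label{lem:rigid}
Let $w=w(T)$ for a block tree $T$, and let $w'\in W'$ be tight. If $[e,w]\cong[e,w']$, then some isomorphism of diagrams carries $w$ to $w'$ or to $w'^{-1}$.
\end{lemma}

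\begin{proof}
Identify the diagrams so that the isomorphism $\psi$ fixes the atoms. Then $\psi$ preserves lengths and supports. In rank at most two both elements are $w_0$, so let the rank be at least three.

For each edge $\{s,t\}$, the map $\psi$ fixes or exchanges $st$ and $ts$. Let $r,t,s$ be a path. By \ref{P3} we have $trst\leq w$. This is the only element of length four with support $\{r,s,t\}$ and four coatoms, so $\psi$ fixes it. Hence $\psi$ preserves the pair $\{trs,rst\}$ of its coatoms with that support, and so it behaves in the same way on the edges $\{r,t\}$ and $\{t,s\}$. After inverting $w'$ if necessary, $\psi$ fixes all elements of length at most two.

We show by induction on $k\geq3$ that $\psi$ fixes all elements of length $k$. An element with at least three generators in its support has at least three coatoms, so it is fixed by Proposition~\ref{prop:facts}(c). Longest elements of rank two subgroups are fixed as well.

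It remains to treat the two elements of length $k$ in $W_{\{s,t\}}$ when $k<m_{st}$. As $W$ is finite, we may assume that $t$ has a neighbor $r$ with $m_{rt}=3$. By \ref{P3} and symmetry, we may assume that $w\geq w_0(\{r,t\})*w_0(\{t,s\})$. Let $x=tst\cdots$ have length $k$, and let $x'=trst\cdots\leq w$ be obtained by inserting $r$. Besides $x$, the element $x'$ covers $rst\cdots$, $trt\cdots$ and $trs\cdots$, which we have just shown to be fixed. So $x'$ is fixed. Therefore so is $x$, its only coatom with support $\{s,t\}$, and so is the other element of length $k$.
\end{proof}

\subsection{Proof of direction (\ref{D1})$\Rightarrow$(\ref{D2})}

Call $w$ \emph{reversible} if $[e,w]^{\op}$ is isomorphic to a lower interval in a finite Coxeter group. Then $w^{-1}$ is reversible too. So is $w_J$, because $[e,w_J]\cong[w^J,w]$, and likewise ${}_Jw$. The main step is the following.

\begin{prop}\label{prop:structure}
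Every tight reversible element of a finite Coxeter group is $w(F)$ for some block forest $F$.
\end{prop}

We need four lemmas. In the first two, $w\in W$ and $w'\in W'$ are tight, $\phi\colon[e,w']\to[e,w]$ is an anti-isomorphism, and $\phi(s)=wr_{\beta_s}$ with $\beta_s\in N(w)$ for $s\in S'$.

\begin{lemma}\label{lem:face}
The roots $\beta_s$ form a basis, and $N(w)$ is the set of roots in their cone. If $I\subseteq S'$ and $u$ is the pattern of $w$ in the span of $\{\beta_s:s\in I\}$, then $[e,u]^{\op}\cong[e,m(w',I)]$. In particular, the cone of $\beta_s$ and $\beta_t$ contains exactly $m_{st}$ roots.
\end{lemma}

\begin{proof}
The $\beta_s$ are the coatom roots, so $|S'|\geq|S|$. By symmetry equality holds, and the first assertion follows.

Label each edge $\{x,xr_\gamma\}$ by $\gamma$. In a $4$-cycle of the Bruhat graph, the labels of two adjacent edges span the same plane as the other two labels. Bruhat intervals of length two are diamonds, so downward induction gives the following. If a Bruhat interval or its dual is embedded in a Coxeter group with covers going to edges, then the labels of all these edges lie in the span of the labels at its top element.

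Let $U$ be the subgroup containing $u$, and let $Y\subseteq wU$ correspond to $[e,u]$ under Proposition~\ref{prop:facts}(a), so that $Y\subseteq[e,w]$. Let $X=\phi([e,m(w',I)])$. By the observation, $X\subseteq wU$. Each element of $X$ is joined to $w$ by a chain of covers in $X$, so $X\subseteq Y$.

The roots $\beta_s$ with $s\in I$ span a face of the cone of $N(w)$, so by \eqref{eq:coatom} they are the coatom roots of $u$. By Proposition~\ref{prop:facts}(b), the observation applies to $\phi^{-1}|_Y$, giving $\phi^{-1}(Y)\subseteq W'_I$. Hence $X=Y$. The orders agree, since the covers of each are directed edges of the coset.
\end{proof}

\begin{lemma}\label{lem:facet}
Suppose that all but one of the $\beta_s$ form a simple system for the roots in their span. Then these roots are simple roots of $\Phi$, after possibly replacing $w$ by $w^{-1}$ and every $\beta_s$ by $-w\beta_s$.
\end{lemma}

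\begin{proof}
Extend them by a root $\delta$ to a simple system of $\Phi$, with $\delta$ on the same side of their span as the remaining $\beta_s$. Then $-\delta\notin N(w)$. So $\delta$, and with it the whole simple system, lies in $\Phi^+$ or in $-w^{-1}\Phi^+$. Finally, $N(w^{-1})=-wN(w)$.
\end{proof}

\begin{lemma}\label{lem:descents}
Let $K\subseteq D_L(w(F))$ be connected and nonempty. Then $K\subseteq D_L(b_C)$ for some node $C$ whose incoming separators all commute with $K$.
\end{lemma}

\begin{proof}
Write $B_i,b_i,O_i$ for the data at $C_i$, and put $x_i=b_i^{O_i}$ and $w_i=x_i\cdots x_p$. Then $w(F)=w_1$, and $\supp(x_i)=B_i$ by \ref{P2}. As $w_i=x_iw_{i+1}$ is a parabolic decomposition, each $s\in D_L(w_i)$ satisfies either $sx_i<x_i$, or $sx_i=x_is'$ with $s'\in D_L(w_{i+1})$.

If $s\in B_i$, then $s'\in O_i$ in the second case, so $s\in D_L(b_i)$ in both cases. If $s\notin B_i$, then the second case holds with $s'=s$. Then $s$ commutes with $B_i$, because a neighbor $t\in B_i$ would give $st\leq sx_i$ and $st\not\leq x_is$. The first node that meets $K$ therefore has the required properties.
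\end{proof}

\begin{lemma}\label{lem:attach}
Let $w$ be tight with connected diagram $S$, and let $w=vu$ be a BP decomposition with respect to $S\setminus\{s\}$. Put $B=\supp(v)$ and $K=B\setminus\{s\}$. If $b=vw_0(K)$ is a block, and $u=w(F)$ for a block forest on $S\setminus\{s\}$, then $w=w(T)$ for a block tree $T$.
\end{lemma}

\begin{proof}
We have $w=b*u$. Each neighbor $t$ of $s$ satisfies $ts\leq w$, hence $ts\leq v$, so it lies in $B$. As $S$ is a tree, each component of $S\setminus\{s\}$ contains exactly one component $K'$ of $K$. Let $C$ be the node given by Lemma~\ref{lem:descents} for $K'$.

Add to $F$ a node with block $(B,b)$. If $K'\neq B_C$, draw an arc from the new node to $C$ with separator $K'$. If $K'=B_C$, then $b_C=w_0(K')$ and $C$ has no incoming arcs. In that case delete $C$ and let its outgoing arcs start at the new node. Doing this for every $K'$ gives $T$.
\end{proof}

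\begin{proof}[Proof of Proposition~\ref{prop:structure}]
We induct on the rank. Components of reversible elements are reversible, so we may assume that $S$ is connected. In rank at most two, $w=w_0$. Choose $w'$ and $\phi$ as above, using Lemma~\ref{lem:tight}.

\smallskip
\noindent\textbf{Case 1:} $W$ is a Weyl group. Each $x\leq w$ has $\ell(x)$ lower neighbors. By Proposition~\ref{prop:facts}(b) it has $\ell(w)-\ell(x)$ upper neighbors in $[e,w]$. So $w$ is rationally smooth. Take $w=vu$ and $b$ as in Theorem~\ref{thm:RS}. Then $u=m(w,S\setminus\{s\})$ and $b={}_Bw=m(w,B)$ are tight and reversible. By induction and Lemma~\ref{lem:attach}, it suffices to show that $b$ is a block.

If $|B|=2$, then $b=w_0(B)$ by tightness. The element (i) is not tight, since $s_r$ occurs in it only once. The elements $b_r$ and (iii) are blocks of the form (Z).

There remains $b_k$ with $1<k<r$. In the usual coordinates $\alpha_i=e_i-e_{i+1}$ and $\alpha_r=e_r$, its coatom roots include $\alpha_2,\dots,\alpha_r$ and $e_1-e_{k+1}$. The cone of $e_1-e_{k+1}$ and $\alpha_{k+1}$ contains three roots if $k+1<r$, and four if $k+1=r$. If $b_k$ were reversible, Lemma~\ref{lem:face} would give a diagram of finite type having either a label $4$ and a branch vertex, or two adjacent labels $4$. This is impossible.

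\smallskip
Now let $W$ have type $H_n$, with $n\in\{3,4\}$. If $w'$ comes from a block forest, then so does $w$, by Proposition~\ref{prop:dual} and Lemma~\ref{lem:rigid}. By Case 1 and induction we may therefore assume that $W'$ also has type $H_n$. We number the $\beta_i$ accordingly.

Normalize the roots by $\langle\gamma,\gamma\rangle=2$, and put $\tau=(1+\sqrt5)/2$. The number of roots in the cone of two independent roots depends only on their inner product:
\[
\begin{array}{c|cccc}
\text{inner product}&0,\ 1,\ \tau&-1,\ \tau^{-1}&-\tau^{-1}&-\tau\\ \hline
\text{number of roots}&2&3&4&5
\end{array}
\]
The ten positive roots of $H_3$ outside the span of $\alpha_2,\alpha_3$ form the $W_{\{s_2,s_3\}}$-orbits of $\alpha_1$ and $\tau\alpha_1+\tau\alpha_2+\alpha_3$. Their inner products with $(\alpha_2,\alpha_3)$ are
\begin{equation}\label{eq:ten}
\begin{gathered}
(-1,0),\quad(1,-\tau),\quad(-\tau,\tau),\quad(\tau,-1),\quad(0,1),\\
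(0,-\tau^{-1}),\quad(-1,\tau^{-1}),\quad(1,-1),\quad(-\tau^{-1},1),\quad(\tau^{-1},0).
\end{gathered}
\end{equation}

\smallskip
\noindent\textbf{Case 2:} $n=3$. We have $\langle\beta_2,\beta_3\rangle=-\tau$. By Lemma~\ref{lem:facet} we may assume that $\{\beta_2,\beta_3\}=\{\alpha_2,\alpha_3\}$, and then $\beta_1$ determines $w$. Its cones with $\alpha_2$ and $\alpha_3$ contain $2$ and $3$ roots, in some order. Only four pairs in \eqref{eq:ten} allow this, so there are at most four such $w$. By Proposition~\ref{prop:dual}, the elements
\[
w_0,\qquad w_0(12)*w_0(23),\qquad s_3s_2s_1w_0(23),\qquad s_1s_2s_3s_2s_1w_0(23)
\]
have self-dual intervals, and all have right descents $s_2,s_3$. So they are the four, and each comes from a block tree.

\smallskip
\noindent\textbf{Case 3:} $n=4$. Suppose first that $w_0(123)\not\leq w'$. The element $m(w',\{s_1,s_2,s_3\})$ is tight, and it is reversible by Lemma~\ref{lem:face}. By Case 1 it equals $w_0(12)*w_0(23)$ after possibly inverting $w'$, so $s_3s_2s_1\not\leq w'$.

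Decompose $w'=vu$ with respect to $J=\{s_2,s_3,s_4\}$. Every element of $W^J$ of length at least three ends in $s_3s_2s_1$. Together with tightness, this gives $v=s_2s_1$ and $\supp(u)=J$. If $s_2u>u$, then $w'$ covers $s_1u$, $s_2u$, and $vu'$ for at least three coatoms $u'$ of $u$. But $w'$ has only four coatoms. So $w'=vu$ is a BP decomposition. By induction and Lemma~\ref{lem:attach}, $w'$ comes from a block tree, and we are done.

Now suppose that $w_0(123)\leq w'$. We have $\langle\beta_3,\beta_4\rangle=-\tau$, so $\beta_1,\beta_3,\beta_4$ span a subsystem of type $A_1\times H_2$ or $H_3$. The cones of $\beta_1$ with $\beta_3$ and with $\beta_4$ contain two roots each, so \eqref{eq:ten} gives
\begin{equation}\label{eq:small}
\langle\beta_1,\beta_3\rangle,\ \langle\beta_1,\beta_4\rangle\in\{0,1\}.
\end{equation}

Let $u$ be the pattern of $w$ in the span of $\beta_1,\beta_2,\beta_3$. By Lemma~\ref{lem:face}, $[e,u]$ is isomorphic to Bruhat order on $W(A_3)$. So $\ell(u)=6$, and $u$ lies in a group of type $A_3$ or $H_3$.

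Suppose that the type is $H_3$. In the generators of that group, $m(u,\{s_2,s_3\})$ has length three. Hence $u$ lies in $W_{\{s_1,s_3\}}s_2W_{\{s_1,s_3\}}$ or in $W_{\{s_1,s_2\}}s_3W_{\{s_1,s_2\}}$. The only element of length six in these double cosets is $s_1s_2s_3w_0(12)$. Its coatom roots $\alpha_1$ and $w_0(12)s_3s_2\alpha_1$ have inner product $\tau$. They must be $\beta_1$ and $\beta_3$, contrary to \eqref{eq:small}.

So $u$ is the longest element of a group of type $A_3$. By Lemma~\ref{lem:facet} we may assume that $(\beta_1,\beta_2,\beta_3)$ is $(\alpha_1,\alpha_2,\alpha_3)$ or its reverse. The inner products of $\beta_4$ with $(\beta_1,\beta_2,\beta_3)$ are $(x,y,-\tau)$, with $x\in\{0,1\}$ and $y\in\{0,1,\tau\}$. Also $x+y<2$, because $\beta_1+\beta_2$ is a root. This leaves four pairs $(x,y)$.

For each pair and each of the two orders, at most one vector of norm $2$ with positive $\alpha_4$-coordinate has these inner products. The vectors for the two orders differ by $\pm\frac{x+\tau}{2}(\alpha_1-\alpha_3)$, so at most one of them has coordinates in $\mathbb Z[\tau]$. Hence there are at most four candidates for $\beta_4$, and each determines $w$.

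For $(x,y)=(0,1)$ the candidate is $\beta=(1,\tau+2,2\tau+2,2\tau+1)$, in the basis of simple roots. The positive roots $s_2s_3\alpha_4=(0,\tau,\tau,1)$ and $s_4s_1s_2s_3\alpha_4=(\tau,\tau,\tau,\tau)$ lie outside the cone of $\alpha_1,\alpha_2,\alpha_3,\beta$. Their sum $\tau^{-1}\beta+\alpha_1+\alpha_2$ lies inside it. So the roots in this cone do not form an inversion set, and there are at most three possibilities for $w$. By Proposition~\ref{prop:dual}, the elements
\[
w_0,\qquad w_0(34)*w_0(123),\qquad w_0(234)s_1s_2s_3s_4s_3s_2s_1
\]
have self-dual intervals, and all have right descents $s_1,s_2,s_3$. So they are the three, and each comes from a block tree.
\end{proof}

\begin{proof}[Proof of (\ref{D1})$\Rightarrow$(\ref{D2})]
By Proposition~\ref{prop:structure} we have $w=w(F)$, and by Proposition~\ref{prop:dual} we have $[e,w']\cong[e,w(F^\vee)]$. This isomorphism identifies the diagrams, and hence matches the components. Applying Lemma~\ref{lem:rigid} to each component shows that $w'=w(F')$ with $F'$ equivalent to $F^\vee$. The remaining assertions of Theorem~\ref{thm:main} follow from Lemma~\ref{lem:unique}.
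\end{proof}

\subsection{Proofs of Theorems~\ref{thm:path}, \ref{thm:pattern} and \ref{thm:smooth}}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Polished elements have self-dual intervals by \cite{GG}, and we will see below that the listed elements do too. For the converse, let $\bar w=w(F)$ with $F$ equivalent to $F^\vee$. All components of the diagram are paths, and at most one is not of type $A$. So each component $T$ of $F$ has a dual with the same diagram. The blocks of $T$ are intervals of the path, arcs join consecutive intervals, and separators are end segments. We may assume that $T$ has rank at least three.

Let the diagram of $T$ have type $A$, $B$ or $H$, so that any label greater than $3$ is on an end edge. For a block (Z) of rank at least four, this label is on an interior edge of the dual. For a block (Z) of rank three that has a neighbor, the separator is $\{s_1\}$. It is sent to $s_3'$, and the label again becomes interior. So (Z), or its inverse, occurs only alone and in rank three, where it is isomorphic to its dual.

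For the other blocks, the maps applied to the separators come from automorphisms of the block's diagram. A separator $K$ with at least two vertices has type $A$ and is reversed by $\sigma_K$. In the dual, both blocks then continue from the same end of $K$, creating a branch vertex. So all separators are single vertices. A block with two neighbors has type $A$. If it has one incoming and one outgoing separator, these coincide in the dual, again creating a branch vertex. So every node is a source or a sink.

Conversely, such a tree is isomorphic to its dual, by applying $\rho$ to the sources. If all its blocks have the form (F), its element is $w_0(J)*w_0(J')$, where $J$ and $J'$ are the unions of the sources and of the sinks, and this element is polished. Otherwise it consists of a block (Y), alone or attached to one block of type $A_2$. This gives the rows $B_3$, $H_3$ and $H_4$.

In type $F_4$, the possibilities up to symmetry are as follows.
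\begin{itemize}
\item One block. This is $w_0$, or a block (Z) or its inverse, whose dual has type $B_4$.
\item Blocks on $\{s_1,s_2\}$ and $\{s_2,s_3,s_4\}$. If both have the form (F), the element is polished. Otherwise the dual has type $B_4$ or has a branch vertex.
\item Blocks on $\{s_1,s_2,s_3\}$ and $\{s_2,s_3,s_4\}$. If exactly one has the form (F), the dual has a branch vertex. Otherwise the tree is isomorphic to its dual, and we obtain the first and third entries of the row.
\item Three blocks of rank two. The separators are adjacent, so the tree is a directed path. It is isomorphic to its dual because $w_0(23)$ is central in $W_{\{s_2,s_3\}}$. This is the second entry. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
In $D_5$ take $\alpha_i=e_i-e_{i+1}$ for $i\leq4$ and $\alpha_5=e_4+e_5$, and let
\[
w=w_0(35)*w_0(234)*w_0(12).
\]
Its tree is $\{s_3,s_5\}\to\{s_2,s_3,s_4\}\to\{s_1,s_2\}$. Dualizing moves the outgoing separator of the middle block from $s_2$ to $s_4$ and leaves the incoming one at $s_3$. The flip of the middle block undoes this, so $[e,w]$ is self-dual.

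The element $w$ sends $e_1,\dots,e_5$ to $-e_3,-e_5,e_1,e_4,e_2$. Its inversions in the span of $e_1,\dots,e_4$ are
\[
e_1-e_2,\quad e_1-e_3,\quad e_1-e_4,\quad e_2-e_3,\quad e_2-e_4,\quad e_1+e_2,\quad e_1+e_4.
\]
These are the inversions of $u=s_2s_4s_2s_3s_2s_1s_2\in W(D_4)$. By Example~\ref{ex:34521}, $[e,u]^{\op}\cong[e,34521]$. Both elements are tight and their diagrams differ, so $[e,u]$ is not self-dual. A class defined by pattern avoidance contains all patterns of its members, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
In finite simply-laced type, smoothness is equivalent to rational smoothness \cite{CK}. Suppose that $w$ is rationally smooth; by Lemma~\ref{lem:tight} we may assume that it is tight. In Theorem~\ref{thm:RS} we then have $b=w_0(B)$. Induction on the rank and Lemma~\ref{lem:attach} give $w=w(F)$, with simply-laced blocks of the form (F), and Proposition~\ref{prop:dual} applies.

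Conversely, a lower interval in a crystallographic Coxeter group has at least as many elements in corank $k$ as in rank $k$, for $k$ up to half its length \cite{BE}. If both $[e,w]$ and its dual are such intervals, then $[e,w]$ is rank-symmetric.
\end{proof}

\section{Discussion of infinite types}\label{sec:infinite}

Proposition~\ref{prop:dual} produces self-dual intervals in many infinite Coxeter groups, but block forests do not account for all of them.

\begin{ex}
Let $a,b,c$ generate the affine group of type $\widetilde A_2$. Put $J=\{b,c\}$ and $w=acba\,w_0(J)$; this is a twisted spiral permutation in the sense of \cite{BC}. The element $w$ is tight and its diagram is a triangle, so its interval is not that of any block forest.

We have $[e,w]\cap W^J=\{e,a,ba,ca,cba,acba\}$. Write $\kappa(p,q)=y$ if deleting a letter from $q$ gives $py$, with $p\in W^J$ and $y\in W_J$. Then $\kappa=e$ on the six covering pairs of $[e,w]\cap W^J$, and its other values are
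\[
\kappa(e,ba)=\kappa(ba,acba)=b,\quad \kappa(e,ca)=\kappa(ca,acba)=c,\quad \kappa(e,cba)=\kappa(a,acba)=cb.
\]
Let $p\mapsto\bar p$ exchange $e$ with $acba$, $a$ with $cba$, and $ba$ with $ca$. Let $\theta$ be the automorphism of $W_J$ exchanging $b$ and $c$. Then $\kappa(\bar q,\bar p)=\theta(\kappa(p,q))^{-1}$. As in Lemma~\ref{lem:block}, the map $py\mapsto\bar p\,\theta(y)w_0(J)$ preserves edges and complements lengths. So $[e,w]$ is self-dual.
\end{ex}

Thus finiteness cannot be dropped from Theorem~\ref{thm:main}. The argument of Case 1 is also unavailable in general, since rationally smooth elements of infinite groups need not have the BP decompositions of Theorem~\ref{thm:RS} \cite{GG2}. We leave the following open.

\begin{quest}
For which elements $w$ of an arbitrary Coxeter group is $[e,w]^{\op}$ isomorphic to a lower Bruhat interval?
\end{quest}

\end{document}
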